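\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}

\title{The Jaeger--Zhang problem for graphs with no $K_5$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for every integer $k\ge1$, every graph with no $K_5$ minor
and odd girth at least $6k-1$ has a homomorphism to $C_{2k+1}$. Odd girth
$6k-3$ is not enough, so this is the exact threshold. For $k\ge2$, we
also show that negative girth $6k-4$ is the exact threshold for mapping
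signed bipartite graphs with no $K_5$ minor to the negative cycle of
length $2k$.

The main step is a precoloring theorem for three vertices on a face of a
plane graph. At this girth, a precoloring extends as soon as it satisfies
the constraints imposed by paths and by one subdivided claw. The proof
uses recent work of Jafari and of Naserasr on circular flows.
We close with graphs of treewidth three which show that the bounds are
tight. The planar Jaeger--Zhang conjecture remains open.
\end{abstract}

\section{Introduction and Definitions}\label{sec:intro}

How large must the odd girth of a graph in a given class be to force a
homomorphism to $C_{2k+1}$? For planar graphs, the Jaeger--Zhang
conjecture~\cite{Jaeger,Zhang} predicts that $4k+1$ suffices.
Klostermeyer and Zhang~\cite{KZ} gave a linear bound, and Lov\'asz,
Thomassen, Wu and Zhang~\cite{LTWZ} obtained $6k+1$.
Naserasr~\cite{Naserasr}, building on work of Jafari~\cite{Jafari},
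recently reached $4k+3$. Pan and Zhu~\cite{PZ1,PZ2} solved the problem
for graphs with no $K_4$ minor. A bound exists for every class of bounded
treewidth~\cite{KKSS}, but not for every proper minor-closed class, since
nonbipartite quadrangulations of the projective plane are
$4$-chromatic~\cite{Youngs}.

For graphs with no $K_5$ minor, Naserasr, Nigussie and
\v{S}krekovski~\cite{NNS} settled the case $k=1$: every triangle-free
graph in this class is $3$-colorable. For $k\ge2$, Chen, MacGillivray,
Naserasr and Nasserasr have found examples of odd girth $6k-3$ with no
homomorphism to $C_{2k+1}$, as announced at the end of~\cite{Naserasr}.
We know of no published upper bound for $k\ge2$. Our main theorem shows
that $6k-1$ suffices, and thus solves the problem for this class.

Graphs are finite and loopless, and may have parallel edges. For a vertex
set $S$, we denote by $d(S)$ the number of edges with exactly one end in
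$S$, and by $e(S)$ the number with both ends in $S$. For a real
assignment $h$ on the edges of an oriented graph, $\partial h(v)$ is the
net outflow at $v$. The \emph{boundary} $\partial(v)$ of an orientation is
the outdegree of $v$ minus its indegree.

In a \emph{signed graph} $\widehat G$, each edge is positive or negative.
For a walk $W$, let $|W|$ be its length and let $\nu(W)\in\Z_2$ be the
parity of its number of negative edges. The walk is \emph{negative} if
$\nu(W)=1$, and \emph{positive} otherwise. The \emph{negative girth} is
the minimum length of a negative cycle, or $\infty$ if there is none.
It is also the minimum length of a negative closed walk.
\emph{Switching} at a vertex changes the signs of all edges at that vertex.
A \emph{homomorphism} of signed graphs is a vertex map which preserves
edges and their signs after some switching of the domain. Minors and
treewidth refer to the underlying graph.

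The negative cycle of length $p$ is denoted by $C_{-p}$. We call a signed
graph \emph{$p$-consistent} if
\[
 |C|\equiv p\,\nu(C)\pmod2\qquad\text{for every cycle $C$.}
\]
This is necessary for a homomorphism to $C_{-p}$. For even $p$ it says
that the graph is bipartite. For odd $p$ it says that the graph can be
switched so that all edges are negative. In the latter case the negative
girth is the odd girth, and a homomorphism to $C_{-p}$ exists exactly when
the underlying graph maps to $C_p$.

For $r>2$, put $\lambda=r/(r-2)$ and let $\|x\|$ be the distance from
$x$ to $2\lambda\Z$. After rescaling the circle, a \emph{circular
$r$-coloring} in the sense of~\cite{NWZ}, with the sign convention
of~\cite{Naserasr}, is a map $\phi:V(G)\to\R/2\lambda\Z$ such that
\begin{equation}\label{eq:circular}
 \|\phi(v)-\phi(u)-\lambda\,\nu(uv)\|\le1\qquad\text{for every edge $uv$.}
\end{equation}
The \emph{circular chromatic number} $\chi_c(\widehat G)$ is the infimum
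of the values $r$ for which such a map exists. When all edges are
negative, this is the usual circular chromatic number.

We can now state the upper bound.

\begin{theorem}\label{thm:main}
For every integer $p\ge3$, every $p$-consistent signed graph with no $K_5$
minor and negative girth at least $3p-4$ has a homomorphism to $C_{-p}$.
\end{theorem}

The case $p=3$ is the theorem of~\cite{NNS}, so our work concerns
$p\ge4$. In the other direction, treewidth three already gives the
following examples. Such graphs have no $K_5$ minor.

\begin{theorem}\label{thm:lower}
For every integer $g\ge3$ and every real $r$ with
$2<r<2+2/\lceil g/3\rceil$, there is a $g$-consistent signed graph of
treewidth at most three and negative girth at least $g$ which has no
circular $r$-coloring.
\end{theorem}

Together these theorems have three consequences.

\begin{corollary}\label{cor:odd}
For every integer $k\ge1$, every graph with no $K_5$ minor and odd girth
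at least $6k-1$ has a homomorphism to $C_{2k+1}$. The supremum of the
circular chromatic numbers of these graphs is exactly $2+1/k$.
Odd girth at least $6k-3$ does not force a homomorphism to $C_{2k+1}$.
\end{corollary}

\begin{corollary}\label{cor:even}
For every integer $k\ge2$, every signed bipartite graph with no $K_5$
minor and negative girth at least $6k-4$ has a homomorphism to $C_{-2k}$.
Negative girth at least $6k-6$ does not suffice.
\end{corollary}

\begin{corollary}\label{cor:signed}
Let $g\ge4$ and $t=\lceil g/3\rceil$. The supremum of $\chi_c$ over all
signed graphs with no $K_5$ minor and negative girth at least $g$ lies
between $2+2/t$ and $2+2/(t-1)$. In particular, it is
$2+6/g+O(1/g^2)$.
\end{corollary}

By Wagner's theorem, we have to color planar pieces and copies of one
graph on eight vertices, which meet in at most three vertices. The
difficulty is to find a condition on three colors which is strong enough
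to extend through the next planar piece, and which can be imposed on all
faces of the current piece without losing planarity.
Section~\ref{sec:tripods} shows that one subdivided claw per face gives
such a condition. Section~\ref{sec:correction} collects the tools from the
theory of flows. The planar pieces are treated in
Section~\ref{sec:extension} and the exceptional piece in
Section~\ref{sec:wagner}. The proofs are completed in
Sections~\ref{sec:proof} and~\ref{sec:tightness}.

\section{Paths, expansions and tripods}\label{sec:tripods}

In Sections~\ref{sec:tripods}--\ref{sec:wagner} we fix
\[
 p\ge4,\qquad \ell=3p-4.
\]
Thus $\ell\equiv p\pmod2$ and $\ell\ge2p$. A signed graph is
\emph{admissible} if it is $p$-consistent and has negative girth at least
$\ell$. A \emph{coloring} is a map $\phi$ from the vertices to $\Z_{2p}$
such that
\[
 \phi(v)-\phi(u)-p\,\nu(uv)\in\{-1,1\}\qquad\text{for every edge $uv$.}
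\]
Switching at a vertex corresponds to adding $p$ to its color. We may
therefore switch so that all colors lie in $\{0,\dots,p-1\}$. This shows
that a coloring exists if and only if there is a homomorphism to $C_{-p}$.

For an integer $n\ge0$, put
\[
 I(n)=\{-n,-n+2,\dots,n\}\subseteq\Z_{2p}.
\]
We have $I(m)+I(n)=I(m+n)$ and $I(n)\subseteq I(n+2)$. If $n\le p-1$,
then $I(n)$ has $n+1$ elements. If $n\ge p-1$, it consists of all $p$
residues with the parity of $n$. Colors on the ends of a path $P$ from $u$
to $v$ extend to $P$ exactly when
\[
 \phi(v)-\phi(u)-p\,\nu(P)\in I(|P|).
\]

The two \emph{arcs} into which $u$ and $v$ divide a negative $\ell$-cycle
have opposite signs. In an admissible graph, every walk from $u$ to $v$
is at least as long as the arc of the same sign, because it forms a
negative closed walk with the other arc. Also, by consistency,
$|W|+p\,\nu(W)$ has the same parity for all walks $W$ from $u$ to $v$.
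These observations give the following.

\begin{lemma}\label{lem:path}
Let $H$ be a connected colored subgraph of an admissible graph, and let $P$
be a path which meets $H$ exactly in its ends. The coloring extends to $P$
if $|P|\ge p-1$, or if $H$ contains a negative $\ell$-cycle through both
ends of $P$.
\end{lemma}

An \emph{expansion} of a simple graph $M$ is a signed graph obtained by
replacing each edge $uv$ of $M$ with a negative $\ell$-cycle $C_{uv}$
through $u$ and $v$. All other vertices of these cycles are new and
distinct. The \emph{part over} a subgraph $K$ of $M$ is the union of the
cycles $C_{uv}$ with $uv\in E(K)$. The next lemma allows us to work only
with expansions. Recording signed distances on the edges of an auxiliary
graph in this way is close to the method of~\cite{BFN}.

\begin{lemma}\label{lem:add}
Let $u$ and $v$ be distinct vertices of an admissible graph $\widehat G$.
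One can add a negative $\ell$-cycle which meets $\widehat G$ exactly in
$u$ and $v$, so that the result is admissible. If $uv$ is an edge, then one
arc of the new cycle can be taken to be a copy of that edge.
\end{lemma}
\begin{proof}
If no path joins $u$ and $v$, any choice works. Otherwise, let $P$ be a
shortest such path. Give the first arc the sign of $P$. Give it length
$|P|$ if $|P|<\ell$, and otherwise length $1$ or $2$, with the parity of
$|P|$. This determines the second arc. Consistency is preserved because
$\ell\equiv p\pmod2$.

Consider a negative cycle formed by a new arc and an old path $Q$. If
$|P|\ge\ell$, it is long enough because $|Q|\ge|P|$. Suppose that
$|P|<\ell$. With the first arc, the cycle has the same length and sign as
the closed walk formed by $P$ and $Q$. With the second arc, its length is
$\ell-|P|+|Q|\ge\ell$.
\end{proof}

Fix an admissible expansion of $M$ and a triangle $a_0a_1a_2$ of $M$, with
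indices in $\Z_3$. For $\varepsilon\in\Z_2$, let $d_i(\varepsilon)$ be the
length of the arc $P$ of $C_{a_ia_{i+1}}$ with $\nu(P)=\varepsilon$.
For $s=(s_0,s_1,s_2)\in\Z_2^3$, define $t_0,t_1,t_2$ by
\begin{equation}\label{eq:legs}
 t_i+t_{i+1}=d_i(s_i+s_{i+1})\qquad(i\in\Z_3).
\end{equation}
The three arcs on the right form a positive cycle, which has even length.
Each of them is at most as long as the other two together, since it has the
same sign as their union. Hence the $t_i$ are nonnegative integers. We call
$s$ \emph{critical} if
\[
 1\le t_i\le p-2\quad(i\in\Z_3),\qquad t_0+t_1+t_2\le2p-3.
\]
Adding $(1,1,1)$ to $s$ does not change the $t_i$. Changing only $s_i$
replaces $t_i$ with $\ell-t_0-t_1-t_2$, which is at least $p-1$ when $s$
is critical. Thus \emph{a critical vector, if there is one, is unique up to
adding $(1,1,1)$}. This is the first place where the value $3p-4$ matters.

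If a critical vector $s$ exists, the \emph{tripod} of the triangle consists
of a new vertex joined to each $a_i$ by a new path $P_i$ with
$|P_i|=t_i$ and $\nu(P_i)=s_i$. It is unique up to switching. Otherwise
the triangle has no tripod. Two legs of a tripod form a path with the same
ends, length and sign as an existing arc. Therefore adding tripods
preserves admissibility.

A coloring of the part over a subgraph $K$ is \emph{good} if it extends to
the tripod of each triangle of $K$ that has one. The next lemma shows that
one tripod accounts for every way of attaching a new vertex by three paths.

\begin{lemma}\label{lem:tripod}
Let $\phi$ be a good coloring of the part over $a_0a_1a_2$. Let
$s\in\Z_2^3$, and let $l_0,l_1,l_2$ be nonnegative integers such that each
of the numbers $l_i+l_{i+1}-d_i(s_i+s_{i+1})$ is even and nonnegative.
Then there is $w\in\Z_{2p}$ with
\[
 \phi(a_i)+ps_i-w\in I(l_i)\qquad(i\in\Z_3).
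\]
\end{lemma}
\begin{proof}
Put $c_i=\phi(a_i)+ps_i$ and define $t_i$ by~\eqref{eq:legs}. We first find
a common element $w_0$ of the three sets $c_i+I(t_i)$. Any two of them
meet, because the arcs are colored. In particular, all three lie in one
parity class of $\Z_{2p}$. If some $t_i$ is $0$ or at least $p-1$, then
the corresponding set is a single point or the whole class, and $w_0$
exists. If all $t_i$ are at most $p-2$ and their sum is at least $2p-2$,
then the three complements in the class have total size at most $p-1$, and
again $w_0$ exists. In the remaining case $s$ is critical, and we take
for $w_0$ a color of the center of the tripod.

Put $b_i=l_i-t_i$. The sum of any two of the $b_i$ is even and nonnegative,
so they have the same parity. If none is negative, take $w=w_0$ or
$w=w_0+1$, according as they are even or odd. Otherwise we may assume that
$b_0<0$. Since $I(t_0)=I(l_0)+I(-b_0)$, there is $w$ with
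$c_0-w\in I(l_0)$ and $w-w_0\in I(-b_0)$. For $i\ne0$ we then have
$c_i-w\in I(t_i-b_0)\subseteq I(l_i)$.
\end{proof}

\begin{lemma}\label{lem:start}
Every coloring of $C_{a_0a_1}$ extends to a good coloring of the part over
$a_0a_1a_2$.
\end{lemma}
\begin{proof}
Suppose that the triangle has a tripod. By Lemma~\ref{lem:path}, we can
color the path formed by the legs at $a_0$ and $a_1$. We then color the
third leg. In each of the other two cycles, one arc copies its colors from
two legs of the tripod. The other arc has length at least
$\ell-(2p-3)=p-1$, so Lemma~\ref{lem:path} applies to it.

If there is no tripod, use Lemma~\ref{lem:path} to color the path formed
by the shorter arcs of $C_{a_1a_2}$ and $C_{a_2a_0}$. The two remaining
arcs have length at least $\ell/2\ge p$, so they can be colored too.
\end{proof}

We call a simple graph $M$ \emph{extendable} if the following holds for
every admissible expansion of $M$ and every edge or triangle $K$ of $M$:
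each good coloring of the part over $K$ extends to a good coloring of the
whole expansion. By Lemma~\ref{lem:start}, $K_3$ is extendable.

\begin{lemma}\label{lem:paste}
If $M_1$ and $M_2$ are extendable and $M_1\cap M_2$ is an edge or a
triangle, then $M_1\cup M_2$ is extendable.
\end{lemma}
\begin{proof}
Every edge and every triangle of the union lies in $M_1$ or in $M_2$.
If $K\subseteq M_1$, say, we extend from $K$ to $M_1$ and then from
$M_1\cap M_2$ to $M_2$.
\end{proof}

\section{Small corrections and rounding}\label{sec:correction}

We use two forms of an approximation theorem of Jafari, which is based on a
method of Alon, Buci\'c and Davies. Part~(a) is proved
in~\cite[Sections~3 and~4.1]{Naserasr}; see also~\cite[Section~3]{Jafari}.
Part~(b) is the shifted approximation lemma~\cite[Lemma~3]{Jafari},
applied to the edge--vertex incidence matrix with one column deleted. The
\emph{cyclomatic number} of a graph is the dimension of its cycle space.

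\begin{theorem}\label{thm:approx}
Let $F$ be a connected graph on at least two vertices with a fixed
orientation, and let $\tau>1$.
\begin{enumerate}
\item[(a)] Suppose that, for every partition of $V(F)$ into $m$ parts, at
least $\tau(m-1)$ edges join different parts. Then, for every
$\beta:V(F)\to\R$ with integer sum, there is $h:E(F)\to\R$ with
$\partial h\equiv\beta\pmod1$ and $|h(e)|\le1/(2\tau)$ for all $e$.
\item[(b)] Suppose that the number of edges of every subgraph of $F$ is at
least $\tau$ times its cyclomatic number. Then, for every $b:E(F)\to\R$,
there is $x:V(F)\to\R$ such that $x(v)-x(u)+b(e)$ is within $1/(2\tau)$ of
an integer for every edge $e$ directed from $u$ to $v$.
\end{enumerate}
\end{theorem}

A graph is \emph{flexible} if every $\beta:V\to\Z_{2p}$ with sum zero and
with $\beta(v)\equiv d(v)\pmod2$ for all $v$ is congruent modulo $2p$ to
the boundary of an orientation. Part~(a) alone would require $p(n-1)$
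edges on $n$ vertices. The exact threshold needs a saving of two edges.
We obtain it by the parity argument that Jafari~\cite{Jafari} uses for
$3$-flow-critical graphs.

\begin{lemma}\label{lem:dense}
Let $D$ be a graph on $n\ge2$ vertices with no flexible induced subgraph on
two or more vertices. Then $D$ has at most $p-2$ edges if $n=2$, and at
most $p(n-1)-3$ edges if $n\ge3$.
\end{lemma}
\begin{proof}
A graph with two vertices and $m\ge p-1$ edges is flexible, since $I(m)$
is a whole parity class. Consider a counterexample $D$ with $n$ minimum.
Then $n\ge3$, the graph has at least $p(n-1)-2$ edges, and every proper
subset $S$ with $|S|\ge2$ satisfies $e(S)\le p(|S|-1)-2$. We show that $D$
is flexible.

Form $F$ by tripling each edge of $D$ and adding a triangle with doubled
edges on any three vertices. Then $F$ has at least $3p(n-1)$ edges, and
every nonempty proper subset $S$ spans at most $3p(|S|-1)$ of them. Hence
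$F$ satisfies the hypothesis of Theorem~\ref{thm:approx}(a) with $\tau=3p$.
Given $\beta$, apply that theorem to $\beta/(2p)$ and multiply the result
by $2p$. We get an assignment with absolute values at most $1/3$ whose
boundary $b$ is integral and congruent to $\beta$ modulo $2p$.

A cut contains at most four of the six added edges. Thus
\[
 \Bigl|\sum_{v\in S}b(v)\Bigr|\le d_D(S)+\frac43\qquad(S\subseteq V(D)).
\]
The left side has the parity of $d_D(S)$, so it is at most $d_D(S)$.
These inequalities, together with $b(v)\equiv d_D(v)\pmod2$, are Hakimi's
conditions~\cite{Hakimi} for $D$ to have an orientation with boundary $b$.
\end{proof}

The corresponding rounding step for tensions is a standard shortest-path
argument.

\begin{lemma}\label{lem:potential}
Let each edge $xy$ of a graph have an integer length $l(xy)\ge0$ and an
integer shift $\delta(xy)=-\delta(yx)$. Suppose that every cycle $C$
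satisfies $|\delta(C)|\le l(C)$ and $\delta(C)\equiv l(C)\pmod2$, where
$\delta$ is summed along $C$. Then there is an integer function $f$ on the
vertices such that, for every edge $xy$,
\[
 f(y)-f(x)+\delta(xy)\in\{-l(xy),-l(xy)+2,\dots,l(xy)\}.
\]
\end{lemma}
\begin{proof}
By the parity hypothesis, we may add the differences of a $0$--$1$
function to $\delta$ so that $\delta(xy)\equiv l(xy)\pmod2$ on every edge.
Give the step from $x$ to $y$ the even cost $l(xy)-\delta(xy)$. No closed
walk has negative cost. In each component, let $f$ be the minimum cost of a
walk from a fixed vertex. Then $f$ is even, and
$f(y)-f(x)\le l(xy)-\delta(xy)$ holds for both directions of each edge.
\end{proof}

\section{Extending a coloring from a face}\label{sec:extension}

\subsection{Splitting}

To \emph{split} two edges $vx,vy$ at $v$ is to replace them with an edge
$xy$, or to delete them if $x=y$. The following lemma is due to
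Zhang~\cite{Zhang} for odd cuts. The version we need follows from the cut
argument of Szigeti~\cite{Szigeti}, as presented
in~\cite[Section~4.2]{Naserasr}. We recall that argument. For
$\nu:V(D)\to\Z_2$ and $S\subseteq V(D)$, write
$\nu(S)=\sum_{v\in S}\nu(v)$.

\begin{lemma}\label{lem:split}
Let $D$ be a graph and let $\nu:V(D)\to\Z_2$. Suppose that
\begin{equation}\label{eq:cuts}
\begin{gathered}
 \nu(V(D))=0,\qquad d(v)\equiv p\,\nu(v)\pmod2\quad\text{for all $v$},\\
 d(S)\ge\ell\quad\text{whenever $\nu(S)=1$.}
\end{gathered}
\end{equation}
If $\nu(v)=0$ and $d(v)>0$, then some splitting at $v$
preserves~\eqref{eq:cuts}.
\end{lemma}
\begin{proof}
Call $S$ \emph{tight} if $v\notin S$, $\nu(S)=1$ and $d(S)=\ell$. Every
set with $\nu(S)=1$ has $d(S)\equiv\ell\pmod2$. So splitting $vx,vy$
preserves~\eqref{eq:cuts} unless a tight set contains both $x$ and $y$.
Choose an edge $vx$. If $x$ lies in no tight set, we pair $vx$ with any
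other edge at $v$; one exists since $d(v)$ is even. Otherwise, let $A$ be
a maximal tight set containing $x$. Some neighbor $y$ of $v$ lies outside
$A$, since otherwise $d(A\cup\{v\})<\ell$.

Suppose that a tight set $B$ contains $x$ and $y$. If $\nu(A\cap B)=0$,
then $\nu(A\setminus B)=\nu(B\setminus A)=1$, and the edge $vx$ gives
\[
 2\ell=d(A)+d(B)\ge d(A\setminus B)+d(B\setminus A)+2\ge2\ell+2.
\]
Hence $\nu(A\cap B)=\nu(A\cup B)=1$. Submodularity of $d$ now shows that
$A\cup B$ is tight, which contradicts the choice of $A$.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{thm:planar}
Every plane triangulation is extendable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:paste} and induction, we may assume that the
triangulation $M$ has at least four vertices and that each of its triangles
bounds a face. By Lemma~\ref{lem:start}, it suffices to extend a good
coloring $\phi$ of the part over a triangle $K=a_0a_1a_2$. We use the
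numbers $d_i(\varepsilon)$ of Section~\ref{sec:tripods}.

Draw the expansion so that each cycle $C_{uv}$ bounds a face and the three
positive arcs over $K$ bound a face $z$. Draw the tripod of every other
triangle, if it has one, in the corresponding face. The result is an
admissible $2$-connected plane graph $H$. We have to extend $\phi$ to $H$.

\medskip\noindent\emph{The dual problem.}
Let $D$ be the dual of $H$. For a face $f$, let $\nu(f)$ be the value of
$\nu$ on its boundary cycle. Each cut of $D$ corresponds to an
edge-disjoint union of cycles of $H$, so~\eqref{eq:cuts} holds. Given an
orientation of $D$, put $h(uv)=1$ if the dual edge crosses from left to
right as we move from $u$ to $v$, and $h(uv)=-1$ otherwise. The equations
\[
 \phi(v)-\phi(u)=h(uv)+p\,\nu(uv)
\]
put the colorings of $H$, up to an additive constant, in correspondence
with the orientations of $D$ that satisfy
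\begin{equation}\label{eq:boundary}
 \partial(v)\equiv p\,\nu(v)\pmod{2p}\qquad(v\in V(D)).
\end{equation}

Let $y_i$ be the face bounded by $C_{a_ia_{i+1}}$, and put
$U=V(D)\setminus\{z,y_0,y_1,y_2\}$. Then $\nu(z)=0$ and $\nu(y_i)=1$. The
vertex $y_i$ is joined to $z$ by $d_i(0)$ edges and to a single vertex
$x_i\in U$ by $d_i(1)$ edges. There are no other edges at $z$ or at the
$y_i$. The precoloring orients all these edges, and~\eqref{eq:boundary}
holds at these four vertices. After reflecting the drawing if necessary,
the net flow from $y_i$ to $x_i$ is congruent to
$\phi(a_{i+1})-\phi(a_i)+p$ modulo $2p$.

We now discard planarity. Consider all pairs $(D,\nu)$ which
satisfy~\eqref{eq:cuts} and have the vertices $z,y_0,y_1,y_2$ and the
oriented edges just described. The vertices $x_0,x_1,x_2\in U$, called
\emph{terminals}, are allowed to coincide. We prove that the edges inside
$U$ can always be oriented so that~\eqref{eq:boundary} holds. Take a
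counterexample with $|V(D)|+|E(D)|$ minimum. The boundaries sum to zero, so
it is enough to satisfy~\eqref{eq:boundary} at all vertices but one. In
particular, $|U|\ge2$. Identifying vertices of $U$, adding their values of
$\nu$ and deleting loops preserves all our hypotheses.

\medskip\noindent\emph{Claim 1. No subset of $U$ with at least two vertices
induces a flexible graph.}

Otherwise, identify such a set $S$ to one vertex and orient the smaller
graph. The boundary still required on $S$ has sum zero modulo $2p$, and at
each vertex it has the parity of the degree in $D[S]$. Flexibility
completes the orientation.

\medskip\noindent\emph{Claim 2. Every nonterminal $v\in U$ has
$\nu(v)=1$, and hence $d(v)\ge\ell$.}

Suppose that $\nu(v)=0$. If $v$ is isolated, delete it. Otherwise apply
Lemma~\ref{lem:split}; all neighbors of $v$ lie in $U$. Orient the smaller
graph, and direct the two split edges as a path through $v$, following the
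new edge if there is one. This gives the required orientation of $D$.

\medskip
Call $x_i$ \emph{private} if it differs from both other terminals. For
such a terminal, put $\varepsilon_i=1+\nu(x_i)$, and let $m_i$ be its
degree in $D[U]$. Apply~\eqref{eq:cuts} to $\{x_i\}$ if $\nu(x_i)=1$, and
to $\{x_i,y_i\}$ if $\nu(x_i)=0$. In both cases we obtain
\begin{equation}\label{eq:private}
 m_i\ge d_i(\varepsilon_i),\qquad m_i\equiv d_i(\varepsilon_i)\pmod2.
\end{equation}
Condition~\eqref{eq:boundary} at $x_i$ asks that the net outflow on these
$m_i$ edges be congruent to
\[
 \beta_i=\phi(a_{i+1})-\phi(a_i)+p\,\varepsilon_i.
\]

\medskip\noindent\emph{Claim 3. A private terminal has at least two
distinct neighbors in $U$.}

Otherwise, identify $x_i$ with its only neighbor in $U$, or with any other
vertex of $U$ if it has none, and orient the smaller graph. Since
$C_{a_ia_{i+1}}$ is colored, \eqref{eq:private} gives
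$\beta_i\in I(d_i(\varepsilon_i))\subseteq I(m_i)$. So the $m_i$ parallel
edges can be oriented to satisfy~\eqref{eq:boundary} at $x_i$. The
condition at the other identified vertex follows.

\medskip
Let $J$ be the set of nonterminals in $U$, and put $j=|J|$. Thus
$|U|\le j+3$. By Claim~1, Lemma~\ref{lem:dense} applies to $D[U]$ and
$D[J]$.

Suppose that $j\ge2$. Then $|U|\ge3$, and Claim~2 gives
\[
 (3p-4)j\le\sum_{v\in J}d(v)\le e(J)+e(U)
 \le\bigl(p(j-1)-2\bigr)+\bigl(p(j+2)-3\bigr).
\]
This says that $(p-4)j\le p-5$, which is false.

Suppose that $j=1$. The nonterminal is incident with at least $3p-4$ edges
inside $U$. If $|U|\le3$, then $e(U)\le2p-3$, which is too small. So there
are three distinct terminals, and $e(U)\le3p-3$. At most one edge joins two
terminals. Some terminal is therefore adjacent to no other terminal,
contrary to Claim~3.

It follows that $j=0$. If $|U|=2$, one of its vertices is a private
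terminal, again contrary to Claim~3. Hence $U$ consists of three distinct
terminals. Let $l_i$ be the number of edges between $x_{i-1}$ and $x_i$,
so that $m_i=l_i+l_{i+1}$. From $\nu(V(D))=0$ we get $\nu(U)=1$, and so
$\varepsilon_0+\varepsilon_1+\varepsilon_2=0$. Choose $s\in\Z_2^3$ with
$\varepsilon_i=s_i+s_{i+1}$. By~\eqref{eq:private} and
Lemma~\ref{lem:tripod}, there is $w$ such that
\[
 h_i=\phi(a_i)+ps_i-w\in I(l_i)\qquad(i\in\Z_3).
\]
Orient the edges between $x_{i-1}$ and $x_i$ with net flow congruent to
$h_i$ toward $x_i$. The net outflow at $x_i$ is then congruent to
$h_{i+1}-h_i=\beta_i$. This is the final contradiction.
\end{proof}

A \emph{$3$-tree} is built from a triangle by repeatedly pasting a copy of
$K_4$ along a triangle. Theorem~\ref{thm:planar} and Lemma~\ref{lem:paste}
give the following.

\begin{corollary}\label{cor:threetree}
Every $3$-tree is extendable.
\end{corollary}

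\section{The Wagner graph}\label{sec:wagner}

The Wagner graph $V_8$ is an $8$-cycle together with its four long
diagonals. It is cubic and has no triangle. Deleting an edge leaves a
subdivision of $K_{3,3}$ or of the triangular prism. Both have treewidth
three, so $V_8-e$ is a spanning subgraph of a $3$-tree for every edge $e$.

We use a theorem of Seymour~\cite{Seymour}. Suppose that a signed graph
contains no subdivision of $K_4$ in which all four subdivided triangles are
negative. Then the maximum number of edge-disjoint negative cycles equals
the minimum size of a set of edges meeting all negative cycles.

\begin{theorem}\label{thm:wagner}
The graph $V_8$ is extendable.
\end{theorem}
\begin{proof}
Fix an admissible expansion and a coloring $\phi$ of $C_{uv}$. Let $d_0$
and $d_1$ be the lengths of the positive and the negative arc of $C_{uv}$.
For an edge $e\ne uv$, Lemma~\ref{lem:add} enlarges the part over $V_8-e$
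to an admissible expansion of a $3$-tree. By
Corollary~\ref{cor:threetree},
\begin{equation}\label{eq:minus}
 \text{$\phi$ extends to the part over $V_8-e$, for every $e\ne uv$.}
\end{equation}
For each $e\ne uv$, let $P_e$ be a shorter arc of $C_e$ and let $l_e$ be
its length. Let $W$ be the union of these eleven paths. By
Lemma~\ref{lem:path}, it suffices to color $W$ with the given colors at $u$
and $v$. By the same lemma and~\eqref{eq:minus}, we may assume that
$l_e\le p-2$ for all $e$.

\medskip\noindent\emph{Case 1. Some edge $xy$ of $W$ meets every negative
cycle of $W$.}

Switch so that all edges of $W$ other than $xy$ are positive. After
negating all colors if necessary, we have $\phi(v)-\phi(u)=\theta$ with
$0\le\theta\le p$. Since $C_{uv}$ is colored, $\theta\le d_0$ and
$p-\theta\le d_1$.

Suppose that $xy$ is negative, and that two $u$--$v$ paths of $W$ use it in
opposite directions. Their edges can be rearranged into two negative closed
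walks, one through $u$ and one through $v$. So one of the two paths has
length at least $\ell$. We may therefore name $x$ and $y$ so that every
$u$--$v$ path which passes from $y$ to $x$ has length at least
$\ell\ge2p$.

Give each edge of $W$ length $1$. Put $\delta(xy)=-p$ if $xy$ is negative,
and give all positive edges shift $0$. Add an edge $uv$ with length $0$ and
$\delta(uv)=-\theta$. We check the hypothesis of
Lemma~\ref{lem:potential}. A cycle of $W$ has shift $0$, or has shift
$\pm p$ and length at least $\ell$. A cycle formed by a $u$--$v$ path $Q$
and the new edge has shift $\theta$, $\theta-p$ or $\theta+p$. In these
three cases $|Q|$ is at least $d_0$, $d_1$ or $2p$, respectively. The
parity conditions follow from consistency and from the coloring of
$C_{uv}$. The function given by the lemma, translated and reduced modulo
$2p$, is the required coloring.

\medskip\noindent\emph{Case 2. No edge of $W$ meets every negative cycle of
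$W$.}

By Seymour's theorem, $W$ contains two edge-disjoint negative cycles or a
subdivision of $K_4$ with four negative triangles. Either subgraph has at
least $2\ell$ edges; in the second case, each edge lies in exactly two of
the four triangles. Neither subgraph is all of $W$, which has cyclomatic
number four. Hence
\[
 \sum_e l_e\ge2\ell+1=6p-7\ge5p-3.
\]

Let $N$ be obtained from $V_8$ by contracting $uv$. It has seven vertices
and eleven edges. Give its edges the positive weights
$\omega(e)=p-l_e-3/11$. Their total is at most $6p$. Let $\rk$ be the rank
function of the cycle matroid of $N$, and choose $A\subseteq E(N)$ to
maximize $\omega(A)-p\rk(A)$. The empty set does at least as well as
$E(N)$, so we may take $A\ne E(N)$. Put $N'=N/A$. By maximality, each set
$B\subseteq E(N')$ has weight at most $p$ times its rank in $N'$. In
particular, $N'$ has no loops. Equivalently, the sum of $l_e+3/11$ over $B$
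is at least $p$ times the cyclomatic number of $B$ in $N'$.

Apply~\eqref{eq:minus} to an edge outside $A$, and call the resulting
coloring $\psi$. It colors all vertices of $V_8$ and all paths $P_e$ with
$e\in A$. For an edge $e=xy$ of $V_8$ which survives in $N'$, put
\[
 \delta(xy)=\psi(y)-\psi(x)-p\,\nu(P_e)\in\Z_{2p}.
\]
By consistency, $\delta(xy)\equiv l_e\pmod2$.

Replace each edge $e$ of $N'$ with a path of length $11l_e+3$. The new
graph satisfies the hypothesis of Theorem~\ref{thm:approx}(b) with
$\tau=11p$. Apply that theorem with the value $\delta(xy)/(2p)$ on one
edge of each path and zero elsewhere. Multiply by $2p$ and sum along each
path. We obtain integer representatives of the $\delta(xy)$, and a real
function $\xi$ on $V(N')$, such that
\[
 |\xi(y)-\xi(x)+\delta(xy)|\le l_e+\frac3{11}\qquad(e=xy\in E(N')).
\]
A cycle $C$ of $N'$ has at most seven edges, so
$|\delta(C)|\le l(C)+21/11$. By parity, $|\delta(C)|\le l(C)$.

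Lemma~\ref{lem:potential} now gives an integer function $f$ on $V(N')$.
We normalize it to vanish at the vertex containing $u$ and $v$. Add $f$ to
$\psi$ on each contracted class, including the paths $P_e$ with $e\in A$.
These paths remain colored, the colors of $u$ and $v$ are unchanged, and
the new colors extend to all the remaining paths $P_e$.
\end{proof}

\section{Proof of the homomorphism theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\cite{NNS}, we may assume that $p\ge4$. Let $\widehat G$ be an
admissible graph with no $K_5$ minor. Parallel edges have the same sign, so
we may assume that $G$ is simple. We may also assume that it has at least
four vertices. Let $M$ be an edge-maximal simple graph on $V(G)$ which
contains $G$ and has no $K_5$ minor. By Wagner's theorem~\cite{Wagner},
$M$ is built from plane triangulations and copies of $V_8$ by pasting along
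edges and triangles. Theorems~\ref{thm:planar} and~\ref{thm:wagner} and
Lemma~\ref{lem:paste} show that $M$ is extendable.

Apply Lemma~\ref{lem:add} successively to the ends of each edge of $M$,
and then delete the original edges of $G$. This gives an admissible
expansion of $M$ which contains a copy of $\widehat G$. A negative
$\ell$-cycle has a coloring, since $\ell\ge p$ and $\ell\equiv p\pmod2$.
Color one cycle $C_{uv}$ and extend the coloring to the expansion.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:odd}, \ref{cor:even}
and~\ref{cor:signed}]
The homomorphisms in the first two corollaries come from
Theorem~\ref{thm:main} with $p=2k+1$ and $p=2k$, respectively. A
homomorphism to $C_{-p}$ gives a solution of~\eqref{eq:circular} with
$\lambda=p$, that is, with $r=2+2/(p-1)$. This value is less than
$2+2/(p-2)$, so Theorem~\ref{thm:lower} with $g=3p-6$ shows that negative
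girth $3p-6$ does not suffice. Theorem~\ref{thm:lower} with $g=6k-1$
shows that the supremum in Corollary~\ref{cor:odd} is $2+1/k$.

For Corollary~\ref{cor:signed}, replace each edge with a path of length two
of the same sign. The new graph is bipartite, has no $K_5$ minor, and has
negative girth at least $2g\ge6t-4$. It therefore has a coloring with
$p=2t$. Halving the colors of the original vertices gives a solution
of~\eqref{eq:circular} with $\lambda=t$. The lower bound is
Theorem~\ref{thm:lower}.
\end{proof}

\section{Tightness}\label{sec:tightness}

\subsection{Graphs of treewidth three}

The existence of examples of odd girth $6k-3$ is due to Chen, MacGillivray,
Naserasr and Nasserasr, as noted in Section~\ref{sec:intro}. Their
construction is not described in~\cite{Naserasr}, and we do not know how it
compares with the one below. We repeatedly replace paths with gadgets which
have the same length but allow a smaller difference of colors between their
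ends.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $t=\lceil g/3\rceil$ and $\lambda=r/(r-2)$. The hypothesis on $r$ says
that $\eta=\lambda-t-1$ is positive. Write $g$ as a sum of three positive
integers, each equal to $t$ or $t-1$. For each summand $d$ and each
$n\ge0$, we construct a signed graph $B_n(d)$ with terminals $b,c$ and the
following properties.
\begin{enumerate}
\item[(i)] The graph $B_n(d)+bc$ has treewidth at most three.
\item[(ii)] There is a map $\pi$ from its vertices to $\{0,1\}^g$ under
which the ends of a positive edge differ in exactly one coordinate, the
ends of a negative edge agree in exactly one coordinate, and $b,c$ differ
in exactly $d$ coordinates.
\item[(iii)] Every circular $r$-coloring $\phi$ satisfies
$\|\phi(c)-\phi(b)\|\le d-n\eta$.
\end{enumerate}
By~(ii), a closed walk lifts to a walk of the same length in the cube
$\{0,1\}^g$. The lift is closed if the walk is positive, and joins two
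complementary words if it is negative. Thus $B_n(d)$ is $g$-consistent and
has negative girth at least $g$. By~(iii), it has no circular $r$-coloring
once $n\eta>d$. So the construction proves the theorem.

Let $B_0(d)$ be a positive path of length $d$, with all edges positive.
To construct $B_{n+1}(d)$, let $s$ and $s'$ be the other two summands.
Start with $b$, $c$ and a disjoint path $a_0a_1\dots a_d$ of positive
edges. For each $j=0,\dots,d$, add two new $b$--$c$ paths of $d$ positive
edges each. Let $m_j$ be the vertex at distance $j$ from $b$ on the first
path, and let $m'_j$ be the vertex at distance $d-j$ from $b$ on the
second. Attach a copy of $B_n(s)$ with terminals $m_j,a_j$. Also take a
copy of $B_n(s')$, switch it at its second terminal, and attach it with
terminals $m'_j,a_j$.

For~(i), use the bags $\{b,c,a_j,a_{j+1}\}$, $\{b,c,a_j,m_j\}$ and
$\{b,c,a_j,m'_j\}$. Each remaining path or gadget is attached along a pair
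of vertices lying in one of these bags.

For~(ii), writing words as products of constant blocks, put
\begin{gather*}
 \pi(b)=0^g,\qquad \pi(c)=1^d0^{s+s'},\qquad
 \pi(a_j)=1^j0^{d-j}1^s0^{s'},\\
 \pi(m_j)=1^j0^{d-j}0^{s+s'},\qquad
 \pi(m'_j)=0^j1^{d-j}0^{s+s'}.
\end{gather*}
The word $\pi(m_j)$ is at distance $s$ from $\pi(a_j)$, and $\pi(m'_j)$ is
at distance $s'$ from the complement of $\pi(a_j)$. Switching at a vertex
corresponds to complementing its word. So $\pi$ extends to the attached
copies by induction and the symmetries of the cube, and to the $b$--$c$
paths along shortest paths of the cube.

For~(iii), we may assume that $\phi(b)=0$ and
$\phi(c)=\theta\in[0,\lambda]$. The $b$--$c$ paths give $\theta\le d$.
Put $\kappa=d-\theta$, and suppose for a contradiction that
$\kappa<(n+1)\eta$. Since $d<\lambda$, the color changes along a $b$--$c$
path, taken in $[-1,1]$, sum to exactly $\theta$. Hence
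\[
 \phi(m_j)\in[j-\kappa,j],\qquad \phi(m'_j)\in[d-j-\kappa,d-j].
\]
Choose real representatives $\alpha_j$ of $\phi(a_j)$ with
$|\alpha_{j+1}-\alpha_j|\le1$, and define
\[
 u_j=\alpha_j-j+\frac\kappa2,\qquad
 v_j=\alpha_j-\lambda-(d-j)+\frac\kappa2.
\]
By~(iii) for the attached copies, both $\|u_j\|$ and $\|v_j\|$ are at most
\[
 R=t-n\eta+\frac\kappa2<t+\frac\eta2.
\]
Note that $R<\lambda-1$ and $2R<\lambda+t-1\le\lambda+d$.

The intervals of radius $R$ around the multiples of $2\lambda$ are
separated by gaps longer than $2$. The sequences $(u_j)$ and $(v_j)$ change
by at most $2$ at each step, so each stays in one of these intervals. Since
$u_j-v_j=\lambda+d-2j$, there is an integer $z$ such that
\[
 |\lambda+d-2j+2\lambda z|\le2R<\lambda+d\qquad(0\le j\le d).
\]
Taking $j=0$ gives $z<0$, while taking $j=d$ gives $z\ge0$. This
contradiction proves~(iii).
\end{proof}

\subsection{Remaining questions}

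\paragraph{Other odd girths.}
Corollary~\ref{cor:odd} gives the supremum of the circular chromatic
numbers of graphs with no $K_5$ minor at odd girth $6k-1$. At odd girth
$6k+1$ or $6k+3$, our results place it between $2+2/(2k+1)$ and $2+1/k$.
We do not know its exact value in these two cases.

\paragraph{Planar graphs.}
The worst case for graphs with no $K_5$ minor already occurs at treewidth
three. For $k\ge3$, the threshold $6k-1$ is strictly larger than
Naserasr's planar bound $4k+3$. Theorem~\ref{thm:main} gives no
improvement of the planar bound for $k\ge2$, and whether odd girth $4k+1$
suffices for planar graphs is still open in those cases.

\begingroup
\small\raggedright
\endgroup
\end{document}
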